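\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}

\begin{document}
\title[Submanifolds with discrete analytic intersections]{Smooth submanifolds intersecting every real analytic set of complementary dimension in a discrete set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact submanifold of real codimension $k$ in $\C^n$ has an arbitrarily small deformation which intersects every real analytic set of dimension $k$ in a discrete set. The deformation can be taken in any Denjoy--Carleman class larger than the analytic one. In any Gevrey class $G^s$ with $s>n$, it can be made to contain a non-pluripolar closed curve which intersects every real analytic hypersurface in a discrete set. This strengthens a theorem of Coman, Levenberg and Poletsky on tori and analytic disks.
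\end{abstract}
\maketitle

\section{Introduction}

A real analytic submanifold of $\C^n$ of positive dimension contains an analytic arc, so it has a non-discrete intersection with some analytic disk. Coman, Levenberg and Poletsky \cite{CLP1} discovered that smooth submanifolds can behave differently. By perturbing an explicit torus lying in a sphere, they obtained a $(2n-2)$-dimensional torus which has only discrete intersections with analytic disks and contains a non-pluripolar $n$-dimensional torus. Which other submanifolds can be perturbed in this way, and can the disks be replaced by general analytic sets?

Our answer is the following theorem.

\begin{Theorem}\label{T:main}
Let $n\ge2$, and let $R_0\subset\C^n$ be a compact smooth submanifold without boundary, of real codimension $k$, $1\le k\le 2n-1$. There is a smooth submanifold $R$, isotopic to $R_0$ and arbitrarily close to it in the $C^\infty$ topology, with the following properties.
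\begin{enumerate}
\item[(a)] $R$ intersects every real analytic set of dimension at most $k$ in a discrete set. In particular, if $k\ge2$, it intersects every analytic disk in a discrete set.
\item[(b)] $R$ contains a smooth simple closed curve $\Gamma$ which is not pluripolar and which intersects every real analytic set of dimension at most $2n-1$ in a discrete set.
\end{enumerate}
Given $s>n$, one can choose $R$ and $\Gamma$ of Gevrey class $G^s$. If only {\rm(a)} is required, one can choose $R$ of class $C\{M_j\}$, where $\{M_j\}$ is any positive sequence such that
\begin{equation}\label{e:M}
\lim_{j\to\infty}(M_j/j!)^{1/j}=\infty .
\end{equation}
\end{Theorem}

Compared with \cite{CLP1}, the topology and the codimension are arbitrary, all real analytic sets of complementary dimension are allowed, and the dimension of the non-pluripolar submanifold drops from $n$ to $1$. For $k=2$ the number of intersection points is also bounded on compact families of disks (Corollary \ref{C:bound}).

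The dimension and regularity bounds are essentially sharp. A transversal $(k+1)$-plane through a point of $R$ meets $R$ in a curve. If $M_j/j!$ is logarithmically convex and (\ref{e:M}) fails, then the class $C\{M_j\}$ contains only analytic functions, and (a) is impossible. Finally, curves of class $G^s$ with $s<n$ are pluripolar, by \cite{CLP2} for graphs over the circle and by \cite[Theorem 1.1]{E} in general. We leave the case $s=n$ open.

Part (b) concerns the problem of recognizing pluripolar sets from their slices. A set is \emph{pluripolar} if some plurisubharmonic function on $\C^n$, not identically $-\infty$, equals $-\infty$ on it. Kiselman \cite{Ki} and Sadullaev \cite{Sa} showed that complex lines do not detect pluripolarity. Bedford \cite{B} asked whether germs of complex curves do, and the $n$-torus of \cite{CLP1} shows that they do not. For $n\ge3$, however, that torus meets some complex hyperplanes in sets of positive dimension. The curve $\Gamma$ has a discrete intersection with every germ of a proper complex subvariety, whatever its dimension.

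The first non-pluripolar smooth curve is due to Diederich and Forn\ae ss \cite{DF}. As noted in \cite{CLP2}, its derivatives have bounds of the form $C^{j^2}$. We know of no earlier non-pluripolar curve in a class $G^s$, and of none whose intersections with analytic hypersurfaces are all discrete.

Our examples come from Theorem \ref{T:graph}, which gives a map $\R^m\to\R^k$ whose graph intersects every $k$-dimensional real analytic set in a discrete set. Graphs with this property were constructed for $k=1$ in \cite[Theorem 3.1]{CLP1}, using a hierarchy of quasianalytic classes. We use instead a series of meromorphic functions whose poles approach the real space. Such series are a classical source of quasianalytic examples; see \cite{J} for a modern use. For the algebraic independence properties of generic smooth functions, see \cite{G} and \cite{LG}. The difficulty here is that analytic sets form an infinite-dimensional family. Lemma \ref{L:prop}, used for (b), adapts the method by which Edigarian and Wiegerinck \cite{EW} and Edlund and J\"oricke \cite{EJ} studied pluripolar hulls of graphs.

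\section{Basic definitions and facts}

A \emph{real analytic set} is a subset of an open set $U\subset\R^N$ which, near each point of $U$, is the common zero set of finitely many real analytic functions. A set is \emph{discrete} if all its points are isolated. An \emph{analytic disk} is a non-constant holomorphic map $\phi$ of the unit disk into $\C^n$. It intersects $R$ in a discrete set if $\phi^{-1}(R)$ is discrete. Locally $\phi$ is finite-to-one and takes values in a complex curve, so the second assertion in (a) follows from the first. We use standard facts about complex analytic sets \cite{Ch} and polar sets \cite{Ra}.

A submanifold is of class $C\{M_j\}$ if it is the image of a real analytic submanifold under a diffeomorphism $x\mapsto x+f(x)$ of the ambient space, where $|\partial^\alpha f|\le C^{|\alpha|+1}M_{|\alpha|}$ for all $\alpha$. The Gevrey class $G^s$ corresponds to $M_j=j!^s$.

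For a map $f$ defined near $a$ we write
$$f_a(z)=f(a+z)-f(a).$$
If $h:(\R^m,0)\to(\C^m,0)$ is a smooth germ, let $I(h)\subset\C[[z]]$ be the ideal generated by the Taylor series of its components. The \emph{multiplicity} of $h$ is
$$\mu(h)=\dim\C[[z]]/I(h).$$
For a holomorphic germ, $\mu(h)<\infty$ if and only if $0$ is an isolated zero in $\C^m$. The next lemma is standard, and we include a proof.

\begin{Lemma}\label{L:mu}
Suppose that $\mu(h)\le p<\infty$.
\begin{enumerate}
\item[(i)] If $\tilde h(0)=0$ and the $p$-jet of $\tilde h$ is close enough to that of $h$, then $\mu(\tilde h)\le p$.
\item[(ii)] If smooth maps $h_\nu$ converge to $h$ in $C^p$ near $0$, then $0$ has a neighborhood in which $h_\nu$ has at most $p$ zeros for all large $\nu$. In particular, $0$ is an isolated zero of $h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $\C[[z]]$, and let $d_j$ be the codimension of $I(h)+\mathfrak m^j$. If $d_j=d_{j+1}$, then $\mathfrak m^j\subset I(h)$ by Nakayama's lemma. Hence $\mu(h)\le p$ if and only if $d_{p+1}\le p$. This says that the Taylor polynomials of degree $p$ of the functions $z^\alpha h_i$, $|\alpha|\le p$, span a subspace of codimension at most $p$ in the space $\mathcal P$ of polynomials of degree at most $p$. The condition is open, which proves (i).

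If (ii) fails, then along a subsequence $h_\nu$ vanishes at $p+1$ distinct points tending to $0$. Let $\Pi_\nu:C^p\to\mathcal P$ be the Kergin interpolation operator at these points. The polynomial $\Pi_\nu f$ agrees with $f$ at the points. By the integral formula for $\Pi_\nu$ \cite{Mi}, if $f_\nu\to f$ in $C^p$, then $\Pi_\nu f_\nu$ tends to the Taylor polynomial of $f$ at $0$. The polynomials $\Pi_\nu(z^\alpha h_{\nu,i})$ vanish at the $p+1$ points, so they span a subspace of codimension at least $p+1$. The same is true of their limits, a contradiction.
\end{proof}

We call a real analytic germ $g:(\R^m\times\R^k,0)\to(\R^m,0)$ \emph{admissible} if its complex zero set has dimension $k$ at $0$. Equivalently, $\mu(g(z,Lz))<\infty$ for some linear map $L:\C^m\to\C^k$.

Every germ at $0$ of a real analytic set of dimension at most $k$ in $\R^{m+k}$ lies in the zero set of an admissible germ. Indeed, its complexification has complex dimension at most $k$ \cite[Ch.~V]{N}. So its ideal in the ring of real convergent power series has height at least $m$, and contains a regular sequence of length $m$.

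We say that a smooth map $u:\R^m\to\R^k$ is \emph{in general position} if
$$\mu\big(g(z,u_a(z))\big)<\infty$$
for every $a\in\R^m$ and every admissible $g$.

\begin{Lemma}\label{L:gp}
Let $u:\R^m\to\R^k$ be in general position.
\begin{enumerate}
\item[(i)] The graph of $u$ intersects every real analytic set of dimension at most $k$ in a discrete set.
\item[(ii)] If $\e\ne0$ and $f:\R^m\to\R^k$ is a smooth map whose Taylor series at every point has positive radius of convergence, then $f+\e u$ is in general position.
\item[(iii)] If $m=k$ and $u$ is a diffeomorphism, then $u(A)\cap B$ is discrete for all real analytic sets $A,B$ with $\dim A+\dim B\le m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (i) follows from Lemma \ref{L:mu}(ii) and the fact about germs just stated. For (ii), let $\hat f$ be the sum of the Taylor series of $f_a$. If $g$ is admissible, so is $g(z,\hat f(z)+\e y)$, and the multiplicity depends only on Taylor series. For (iii), apply (i) to $A\times B$.
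\end{proof}

Note that in (ii) the Taylor series need not converge to $f$.

Our perturbations are built from the functions
$$q_\lambda(x)=\frac1{Q(\lambda x)},\qquad Q(x)=\prod_{i=1}^m(2+\cos x_i),\qquad \lambda=1,2,\dots.$$
On $\R^m$ we have $0<q_\lambda\le1$. Each $q_\lambda$ is $2\pi$-periodic in every variable, and is bounded and holomorphic in some strip around $\R^m$. Every real number is within $O(1/\lambda)$ of a complex zero of $2+\cos\lambda X$.

The following lemma is the main step. Compactness refers to locally uniform convergence.

\begin{Lemma}\label{L:key}
Let $k\ge1$, and let $\mathcal G$ be a compact set of holomorphic maps $G(z,w,y)$ from a ball about $0$ in $\C^m\times\C\times\C^{k-1}$ to $\C^m$. Suppose that $G(0)=0$ and $\dim_0G^{-1}(0)=k$ for all $G\in\mathcal G$. Then there is $\Lambda>0$ such that, for all $\lambda\ge\Lambda$, $0<t\le1/\Lambda$, $a\in\R^m$ and $G\in\mathcal G$, the zero set of
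$$(z,y)\mapsto G\big(z,\,t(q_\lambda)_a(z),\,y\big)$$
has dimension $k-1$ at $0$.
\end{Lemma}

\begin{proof}
The dimension is always at least $k-1$. Suppose that it is at least $k$ for sequences $\lambda_\nu\to\infty$, $t_\nu\to0$, $a_\nu$ and $G_\nu\to G\in\mathcal G$. Choose linear maps $\ell:\C^m\to\C$ and $L:\C^m\to\C^{k-1}$ such that $0$ is an isolated zero of $G(z,\ell(z),L(z))$, say of multiplicity $p$. Put
$$H(z,\zeta)=G(z,\zeta+\ell(z),L(z)),$$
and define $H_\nu$ from $G_\nu$ in the same way.

Choose a small $r>0$ such that $H(z,0)\ne0$ for $0<|z|\le r$. Then choose a small disk $D$ about $0$ such that $H\ne0$ on $\{|z|=r\}\times\overline D$. For large $\nu$ the map $H_\nu$ has no zeros there either. By Rouch\'e's theorem in several variables,
$$C_\nu=\{(z,\zeta):\ |z|<r,\ \zeta\in D,\ H_\nu(z,\zeta)=0\}$$
is a complex curve, and $\zeta:C_\nu\to D$ is a proper branched covering with at most $p$ sheets. The points of $C_\nu$ over $\zeta=0$ tend to the origin.

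The equations $y=L(z)$ lower dimensions by at most $k-1$. Hence $C_\nu$ contains an irreducible curve germ at $0$ on which $\zeta+\ell(z)=t_\nu(q_{\lambda_\nu})_{a_\nu}(z)$. Let $C'_\nu$ be the irreducible component of $C_\nu$ containing this germ, and let $c_\nu=t_\nu q_{\lambda_\nu}(a_\nu)$, so that $c_\nu\to0$. By the identity theorem,
\begin{equation}\label{e:prod}
(\zeta+\ell(z)+c_\nu)\,Q\big(\lambda_\nu(a_\nu+z)\big)=t_\nu\quad\text{on }C'_\nu .
\end{equation}
Since $t_\nu\neq0$, neither factor vanishes on $C'_\nu$.

Passing to a subsequence, we may assume that all the coverings $C'_\nu\to D$ have the same number $d\ge1$ of sheets. Let $z_\nu^1(\zeta),\dots,z_\nu^d(\zeta)$ be the $z$-coordinates of the points over $\zeta$, repeated according to multiplicity. Fix $i\in\{1,\dots,m\}$ and set
$$P_\nu(X,\zeta)=\prod_{j=1}^d\big(X-z^j_{\nu,i}(\zeta)\big).$$
The coefficients are holomorphic and uniformly bounded in $D$. Along a subsequence $P_\nu\to P$, where $P(X,0)=X^d$.

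We claim that $P\equiv X^d$. Let $X\ne0$ be real, and choose $X_\nu\to X$ with $\cos\lambda_\nu(a_{\nu,i}+X_\nu)=-2$. Since the second factor in (\ref{e:prod}) does not vanish, $P_\nu(X_\nu,\cdot)$ has no zeros in $D$. As $P(X,0)\ne0$, Hurwitz's theorem shows that $P(X,\cdot)$ has none. On the other hand, if $P\not\equiv X^d$, we can write $P=X^e\tilde P$ with $e<d$ and $\tilde P(0,\cdot)\not\equiv0$. Then $\tilde P(0,0)=0$, so $\tilde P(X,\cdot)$ has a zero in $D$ for every small $X$. This contradiction proves the claim.

Applying the claim to each $i$, we find a subsequence along which $\max_j|z_\nu^j|\to0$ locally uniformly in $D$. The holomorphic functions
$$\prod_{j=1}^d\big(\zeta+\ell(z_\nu^j(\zeta))+c_\nu\big)$$
then converge to $\zeta^d$. By (\ref{e:prod}) they have no zeros, which contradicts Hurwitz's theorem.
\end{proof}

\section{Examples}

We begin with graphs in real Euclidean space.

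\begin{Theorem}\label{T:graph}
Let $m,k\ge1$, and let $\{M_j\}$ be a positive sequence satisfying {\rm(\ref{e:M})}. There are positive integers $\lambda_\nu$ and vectors $v_\nu\in\R^k$ such that the series
\begin{equation}\label{e:u}
u=\sum_{\nu=1}^\infty v_\nu q_{\lambda_\nu},\qquad |v_\nu|\le\exp(-4^\nu\lambda_\nu),
\end{equation}
defines a map $\R^m\to\R^k$ in general position, with $|\partial^\alpha u|\le M_{|\alpha|}$ for all $\alpha$. In particular, the graph of $u$ intersects every real analytic set of dimension at most $k$ in a discrete set.
\end{Theorem}

\begin{proof}
For smooth maps on $\R^m$ which are $2\pi$-periodic in each variable, put
$$\|f\|=\sup_{\alpha,x}\frac{|\partial^\alpha f(x)|}{M_{|\alpha|}}.$$
By Cauchy's estimates and (\ref{e:M}), $\|q_\lambda\|<\infty$ for each $\lambda$.

For a positive integer $r$, consider the holomorphic maps from the ball of radius $1/r$ in $\C^{m+k}$ to $\C^m$ which are bounded by $r$, vanish at $0$, and are real at real points. They form a compact metrizable space. By Lemma \ref{L:mu}(i) the admissible ones form an open subset, hence a countable union of compact sets. Letting $r$ vary, we get a sequence of compact families $\mathcal K_1,\mathcal K_2,\dots$ of admissible maps which together contain every admissible germ.

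We construct (\ref{e:u}) in stages. Stage $i$ adds $k$ terms and produces a number $\delta_i>0$. If the $\nu$-th term is added at stage $i$, we require
\begin{equation}\label{e:small}
|v_\nu|\le\exp(-4^\nu\lambda_\nu),\qquad
\|v_\nu q_{\lambda_\nu}\|\le2^{-\nu}\min\{1,\delta_1,\dots,\delta_{i-1}\}.
\end{equation}
Let $S=(S^1,\dots,S^k)$ always denote the current partial sum. The $j$-th term of stage $i$ will change only $S^j$. We choose it so that afterwards, for all $a\in[0,2\pi]^m$ and $g\in\mathcal K_i$,
\begin{equation}\label{e:ind}
\dim_0\big\{g\big(z,S^1_a(z),\dots,S^j_a(z),y_{j+1},\dots,y_k\big)=0\big\}=k-j,
\end{equation}
where the zero set is taken in $\C^{m+k-j}$.

For $j=0$, (\ref{e:ind}) is the admissibility of $g$. Suppose that it holds for $j-1$. The maps
$$G(z,w,y)=g\big(z,S^1_a(z),\dots,S^{j-1}_a(z),S^j_a(z)+w,y_{j+1},\dots,y_k\big)$$
are holomorphic on a common ball, where they form a compact family. Their zero sets have dimension $k-j+1$ at $0$, because $(z,w)\mapsto(z,S^j_a(z)+w)$ is biholomorphic. Take $\Lambda$ from Lemma \ref{L:key} and fix $\lambda\ge\Lambda$. Add $tq_\lambda$ to $S^j$, with $0<t\le1/\Lambda$ so small that (\ref{e:small}) holds. This gives (\ref{e:ind}) for $j$.

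At the end of stage $i$ we have $\mu(g(z,S_a(z)))<\infty$ for all $(a,g)$ in the compact set $[0,2\pi]^m\times\mathcal K_i$. By Lemma \ref{L:mu}(i) there is $\delta_i>0$ such that the same holds for every $\tilde S$ with $\|\tilde S-S\|\le\delta_i$.

By (\ref{e:small}) the series converges, $\|u\|\le1$, and $u$ is within $\delta_i$ of the partial sum obtained at the end of stage $i$. Since $i$ is arbitrary and $u$ is periodic, $u$ is in general position.
\end{proof}

A single perturbation of the identity now serves for all pairs of analytic sets.

\begin{Theorem}\label{T:diff}
Let $u:\R^N\to\R^N$ be given by Theorem \ref{T:graph} with $m=k=N$. For all small $\e\ne0$, the map $\Phi_\e(x)=x+\e u(x)$ is a diffeomorphism of $\R^N$, and $\Phi_\e(A)\cap B$ is discrete for all real analytic sets $A,B$ with $\dim A+\dim B\le N$.
\end{Theorem}

\begin{proof}
The map $\Phi_\e$ is a diffeomorphism once $|\e|\sup\|du\|<1$. Now apply parts (ii) and (iii) of Lemma \ref{L:gp}.
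\end{proof}

To obtain the curve $\Gamma$ we need two more lemmas. The first uses the rapid decay of the coefficients in (\ref{e:u}). We identify $\R^{2n}$ with $\C^n$.

\begin{Lemma}\label{L:prop}
Let $u:\R^{2n}\to\C^n$ be a series of the form {\rm(\ref{e:u})}, and let $\gamma:I\to\R^{2n}$ be real analytic on an open interval $I$. Given $c\in\C^n$ and $\e\in\R$, put $F=\gamma+c+\e\,u\circ\gamma$. If $V$ is plurisubharmonic on $\C^n$ and $V\circ F=-\infty$ on a non-polar compact set $K\subset I$, then $V\circ F=-\infty$ on $I$.
\end{Lemma}

\begin{proof}
Fix $t_0\in I$. Choose a bounded domain $\Omega\subset\C$ containing $K\cup\{t_0\}$ to which the $2n$ real components of $\gamma$ extend as bounded holomorphic functions. Then the $\C^n$-valued map $\gamma+c$ and the functions $Q_\nu=Q(\lambda_\nu\gamma)$ extend holomorphically to $\Omega$. Moreover $|Q_\nu|\le e^{b\lambda_\nu}$ for some constant $b>0$. The subharmonic functions
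$$h_\nu=\lambda_\nu^{-1}\log|Q_\nu|-b$$
are non-positive on $\Omega$, and $h_\nu\ge-b$ on $K\cup\{t_0\}$.

Since $K$ is not polar, there is $\omega\in(0,1]$ such that $w(t_0)\le-\omega$ for every subharmonic $w\le0$ on $\Omega$ with $w\le-1$ on $K$. Put $C=2b/\omega$ and
$$\psi_J=\sum_{\nu\le J}2^{-\nu}h_\nu,\qquad \Omega_J=\{\zeta\in\Omega:\ \psi_J(\zeta)>-C\}.$$
The set $\Omega_J$ is open and contains $K\cup\{t_0\}$. On $\Omega_J$ we have $|Q_\nu|\ge\exp(-2^\nu C\lambda_\nu)$ for $\nu\le J$. By (\ref{e:u}), the maps
$$F_J=\gamma+c+\e\sum_{\nu\le J}\frac{v_\nu}{Q_\nu}+\e\sum_{\nu>J}\frac{v_\nu}{Q_\nu(t_0)}$$
are holomorphic on $\Omega_J$ and bounded there independently of $J$. So $V\circ F_J\le C'$ on $\Omega_J$, with $C'$ independent of $J$. Also $F_J(t_0)=F(t_0)$, and $F_J\to F$ uniformly on $K$.

Let $T>0$. Since $V$ is upper semicontinuous, $V\circ F_J\le C'-T$ on $K$ for large $J$. For such $J$ define
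$$w=\max\left\{\frac{V\circ F_J-C'}{T}+\frac{\psi_J}{C},\,-1\right\}\ \text{ on }\Omega_J,\qquad w=-1\ \text{ on }\Omega\setminus\Omega_J .$$
As $\psi_J\to-C$ at the points of $\Omega\cap\partial\Omega_J$, the function $w$ is subharmonic on $\Omega$. It is non-positive and equals $-1$ on $K$, so $w(t_0)\le-\omega$. Since $\psi_J(t_0)/C\ge-\omega/2$, we obtain
$$V(F(t_0))\le C'-T\omega/2 .$$
Letting $T\to\infty$ completes the proof.
\end{proof}

The second lemma gives a map which is flat on a Cantor set and takes many values there, each of them on a non-polar set. It plays the role of the example of \cite{DF}.

\begin{Lemma}\label{L:stair}
Let $n\ge2$ and $s>n$. There are a smooth map $\sigma:\R\to\R^{n-1}$, a compact set $K\subset[0,1]$, and a compact set $E\subset\R^{n-1}$ which is not pluripolar in $\C^{n-1}$, such that:
\begin{enumerate}
\item[(i)] $|\sigma^{(j)}|\le C^{j+1}j!^s$ on $\R$ for all $j\ge0$;
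\item[(ii)] $\sigma$ is real analytic off $K$, and $\sigma^{(j)}=0$ on $K$ for all $j\ge1$;
\item[(iii)] for every $c\in E$, the set $K_c=\{t\in K:\sigma(t)=c\}$ is not polar.
\end{enumerate}
\end{Lemma}

\begin{proof}
For an integer $d\ge8$ put
$$\beta=d/2,\qquad b=4d^{n-1},\qquad \theta=\frac{\log\beta}{\log b},\qquad \rho_j=\exp(-\beta^j),\quad j\ge1 .$$
As $d\to\infty$ we have $1/\theta\to n-1$, so we can fix $d$ with $\tau=s-1/\theta>1$. Since $\rho_{j+1}\le\rho_j/(4d)$,
\begin{equation}\label{e:rho}
(d-1)\sum_{i>j}\rho_i\le\rho_j/2 .
\end{equation}

The set $D=\{0,2,\dots,b-2\}$ has $2d^{n-1}$ elements. Choose a two-to-one map $\pi$ of $D$ onto $\{0,\dots,d-1\}^{n-1}$, and define
$$K=\Big\{\sum_{j\ge1}a_jb^{-j}:\ a_j\in D\Big\},\qquad
\sigma\Big(\sum_{j\ge1}a_jb^{-j}\Big)=\sum_{j\ge1}\rho_j\pi(a_j).$$
The set $K$ is compact and has measure zero. If the digits of $t,t'\in K$ first differ in place $j$, then $|t-t'|\ge b^{-j}$. Since $b^\theta=\beta$, it follows that
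\begin{equation}\label{e:flat}
|\sigma(t)-\sigma(t')|\le C\rho_j\le C\exp\big(-|t-t'|^{-\theta}\big).
\end{equation}

Let $E=\sigma(K)$. Then $E=E_1^{n-1}$, where $E_1=\{\sum_j e_j\rho_j:\ e_j\in\{0,\dots,d-1\}\}$. By (\ref{e:rho}), two points of $E_1$ whose digits first differ in place $j$ are at distance at least $\rho_j/2$. Choosing the digits independently and uniformly gives a probability measure on $E_1$ with logarithmic energy at most
$$\sum_j d^{1-j}(\beta^j+\log2)<\infty .$$
Thus $E_1$ is not polar, and the product $E$ is not pluripolar. For $c\in E$, the set $K_c$ is obtained by allowing two values for each digit $a_j$. The corresponding measure has energy at most $\sum_j2^{1-j}j\log b<\infty$. This proves (iii).

It remains to extend $\sigma$ to $\R$. Let $\kappa=1/(\tau-1)$ and
$$\chi(t)=c_0\int_0^t\exp\big(-y^{-\kappa}-(1-y)^{-\kappa}\big)\,dy,\qquad 0\le t\le1,$$
with $c_0$ chosen so that $\chi(1)=1$. This standard cutoff is analytic on $(0,1)$, its derivatives vanish at the endpoints, and $|\chi^{(j)}|\le C^{j+1}j!^\tau$. Extend $\sigma$ by constants, continuously, to the two unbounded components of $\R\setminus K$. On a bounded component $(x,x+\delta)$ put
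$$\sigma(t)=\sigma(x)+\big(\sigma(x+\delta)-\sigma(x)\big)\,\chi\Big(\frac{t-x}{\delta}\Big).$$
By (\ref{e:flat}), on this component and for $j\ge1$,
\begin{equation}\label{e:gap}
|\sigma^{(j)}|\le C_1^{j+1}j!^\tau\delta^{-j}\exp(-\delta^{-\theta})\le C_2^{j+1}j!^{\tau+1/\theta}=C_2^{j+1}j!^s .
\end{equation}

For fixed $j$, the first bound in (\ref{e:gap}) tends to $0$ with $\delta$. Hence the function equal to $\sigma'$ off $K$ and to $0$ on $K$ is a sum of smooth functions, one for each gap, which converges in every $C^j$ norm. It is therefore smooth and vanishes to infinite order on $K$. By (\ref{e:flat}) and (\ref{e:gap}), $\sigma$ is Lipschitz. As $K$ has measure zero, $\sigma$ is a primitive of this function. This gives (i) and (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
By Whitney's approximation theorem \cite{W}, after an arbitrarily small isotopy we may assume that $R_0$ is real analytic. If only (a) is required, we take $R=\Phi_\e(R_0)$, with $\Phi_\e$ from Theorem \ref{T:diff} for $N=2n$ and the given sequence $\{M_j\}$.

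To obtain both (a) and (b), fix $s>n$. Take $u$ from Theorem \ref{T:graph} with $m=k=2n$ and $M_j=j!^s$, and take $\sigma,K,E$ from Lemma \ref{L:stair}. We regard $\sigma$ as a map into the hyperplane $H=\C^{n-1}\times\{0\}$.

Choose a real analytic simple closed curve $\Gamma_0\subset R_0$. This can be a component of $R_0$ if $\dim R_0=1$, and a circle in an analytic chart otherwise. Choose a real affine function $\ell$ on $\R^{2n}$ which maps an open arc of $\Gamma_0$ diffeomorphically onto an open interval $I\supset[0,1]$. Let $\gamma:I\to\Gamma_0$ be the real analytic inverse. Define
$$\Psi(x)=x+\e u(x)+\e\sigma(\ell(x)),\qquad R=\Psi(R_0),\qquad \Gamma=\Psi(\Gamma_0).$$
For small $\e>0$ the map $\Psi$ is a diffeomorphism, isotopic to the identity, and it tends to the identity in $C^\infty$ as $\e\to0$. By Lemma \ref{L:stair}(i), $R$ and $\Gamma$ are of class $G^s$.

By Lemma \ref{L:stair}(ii), the Taylor series of $\sigma\circ\ell$ converges at every point: it is constant at points of $\ell^{-1}(K)$, and $\sigma\circ\ell$ is analytic elsewhere. So $\Psi$ is in general position by Lemma \ref{L:gp}(ii). Applying Lemma \ref{L:gp}(iii) with $A=R_0$ and with $A=\Gamma_0$, we get (a) and the intersection property in (b).

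Finally, let $V$ be plurisubharmonic on $\C^n$ and equal to $-\infty$ on $\Gamma$. Put $F=\Phi_\e\circ\gamma$. For $c\in E$ and $t\in K_c$ we have
$$F(t)+\e c=\Psi(\gamma(t))\in\Gamma .$$
Since $K_c$ is not polar, Lemma \ref{L:prop} shows that $V(F(t)+\e c)=-\infty$ for all $t\in I$ and all $c\in E$. Since $E$ is not pluripolar in $H$, it follows that $V=-\infty$ on $F(t)+H$ for every $t\in I$. In other words, $V=-\infty$ on $\C^{n-1}\times F_n(I)$, where $F_n$ is the last complex coordinate of $F$.

By Theorem \ref{T:diff} the arc $F(I)$ does not lie in a hyperplane, so $F_n$ is not constant. Thus $F_n(I)$ contains a non-degenerate continuum and is not polar. Hence $V\equiv-\infty$, and $\Gamma$ is not pluripolar.
\end{proof}

The proof gives finite multiplicities, and these yield uniform bounds.

\begin{Corollary}\label{C:bound}
Let $R$ be one of the submanifolds constructed above, with $k=2$. If $\mathcal F$ is a compact family of analytic disks and $r<1$, then
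$$\sup_{\phi\in\mathcal F}\ \#\{\zeta:\ |\zeta|\le r,\ \phi(\zeta)\in R\}<\infty .$$
\end{Corollary}

\begin{proof}
In both constructions $R=\Psi(R_0)$, where $R_0$ is real analytic and $\Psi$ is a diffeomorphism in general position. Suppose that $\phi(\zeta_0)=\Psi(a)=b$ with $a\in R_0$. Near $a$, write $R_0$ as the zero set of a real analytic submersion $\rho_0$ with values in $\R^2$, and put $\rho=\rho_0\circ\Psi^{-1}$. By Lemma \ref{L:mu}(ii) and compactness, it suffices to show that $\rho\circ\phi$ has finite multiplicity at $\zeta_0$.

Choose a real analytic germ $g$ at $b$, with $2n-2$ components and a complex zero set of dimension $2$, such that $g\circ\phi=0$ near $\zeta_0$. The germ $(\rho_0(a+z),g(b+y))$ is admissible. So $(\rho_0,g\circ\Psi)$ has finite multiplicity at $a$, and $(\rho,g)$ has finite multiplicity at $b$. The ideal of $(\rho,g)$ therefore contains a power of the maximal ideal. Composing with $\phi$, we see that the ideal of $\rho\circ\phi$ contains powers of $\phi_j-b_j$ and of $\overline{\phi_j-b_j}$ for all $j$. As $\phi$ is not constant, it contains powers of $\zeta-\zeta_0$ and of $\overline{\zeta-\zeta_0}$, and so has finite codimension.
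\end{proof}

\noindent{\bf Remark.} Let $R_0$ be a real analytic $(2n-2)$-torus containing a real analytic $n$-torus $M_0$, and choose $\Gamma_0\subset M_0$. Then $\Psi(M_0)$ contains $\Gamma$ and is not pluripolar, so we recover the main theorem of \cite{CLP1}. That theorem also holds in every class $C\{M_j\}$ satisfying (\ref{e:M}). Indeed, take $M_0$ totally real at some point, as in \cite{CLP1}. For small $\e$ the same is true of $\Phi_\e(M_0)$, which is then not pluripolar by \cite{P} and \cite{Sa}. Since $\Phi_\e$ and $\Psi$ are diffeomorphisms of the whole space, the constructions apply equally to non-compact real analytic $R_0$, such as a linear subspace of dimension at least $2$.

\begin{thebibliography}{CLP2}
\bibitem[B]{B} E. Bedford, \emph{Survey of pluripotential theory}, in Several Complex Variables (Stockholm, 1987/1988), Math. Notes \textbf{38}, Princeton Univ. Press, 1993, 48--97.
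\bibitem[Ch]{Ch} E. M. Chirka, \emph{Complex Analytic Sets}, Kluwer, 1989.
\bibitem[CLP1]{CLP1} D. Coman, N. Levenberg and E. A. Poletsky, \emph{Smooth submanifolds intersecting any analytic curve in a discrete set}, Math. Ann. \textbf{332} (2005), 55--65; arXiv:math/0402379.
\bibitem[CLP2]{CLP2} D. Coman, N. Levenberg and E. A. Poletsky, \emph{Quasianalyticity and pluripolarity}, J. Amer. Math. Soc. \textbf{18} (2005), 239--252; arXiv:math/0402381.
\bibitem[DF]{DF} K. Diederich and J. E. Forn\ae ss, \emph{A smooth curve in $\C^2$ which is not a pluripolar set}, Duke Math. J. \textbf{49} (1982), 931--936.
\bibitem[EW]{EW} A. Edigarian and J. Wiegerinck, \emph{Graphs that are not complete pluripolar}, arXiv:math/0203064.
\bibitem[EJ]{EJ} T. Edlund and B. J\"oricke, \emph{The pluripolar hull of a graph and fine analytic continuation}, Ark. Mat. \textbf{44} (2006), 39--60.
\bibitem[E]{E} O. Eroshkin, \emph{Pluripolarity of manifolds}, arXiv:0712.0028.
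\bibitem[G]{G} A. Grigoriev, \emph{On o-minimality of extensions of $\R$ by restricted generic smooth functions}, arXiv:math/0506109.
\bibitem[J]{J} E. Y. Jaffe, \emph{Pathological phenomena in Denjoy--Carleman classes}, arXiv:1408.4092.
\bibitem[Ki]{Ki} C. O. Kiselman, \emph{The growth of restrictions of plurisubharmonic functions}, Adv. Math. Suppl. Studies \textbf{7B} (1981), 435--454.
\bibitem[LG]{LG} O. Le Gal, \emph{A generic condition implying o-minimality for restricted $C^\infty$-functions}, Ann. Fac. Sci. Toulouse Math. \textbf{19} (2010), 479--492.
\bibitem[Mi]{Mi} C. A. Micchelli, \emph{A constructive approach to Kergin interpolation in $\R^k$: multivariate B-splines and Lagrange interpolation}, Rocky Mountain J. Math. \textbf{10} (1980), 485--497.
\bibitem[N]{N} R. Narasimhan, \emph{Introduction to the Theory of Analytic Spaces}, Lecture Notes in Math. \textbf{25}, Springer, 1966.
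\bibitem[P]{P} S. I. Pin\v cuk, \emph{A boundary uniqueness theorem for holomorphic functions of several complex variables}, Mat. Zametki \textbf{15} (1974), 205--212.
\bibitem[Ra]{Ra} T. Ransford, \emph{Potential Theory in the Complex Plane}, Cambridge Univ. Press, 1995.
\bibitem[Sa]{Sa} A. Sadullaev, \emph{A boundary uniqueness theorem in $\C^n$}, Mat. Sb. \textbf{101} (1976), 568--583.
\bibitem[W]{W} H. Whitney, \emph{Differentiable manifolds}, Ann. of Math. \textbf{37} (1936), 645--680.
\end{thebibliography}
\end{document}
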